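\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\HA}{(-\Delta)^{\frac12}}
\newcommand{\E}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{A short proof of uniqueness for a nonlocal elliptic eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $\HA u=\lambda g(x)f(u)$ in a smooth bounded domain with zero boundary values, where $f$ is increasing and convex, and is either superlinear or singular at $1$. Cowan and Fazly proved that there is no weak solution above the extremal parameter $\lambda^*$ and exactly one at $\lambda^*$. We give a short proof based on two substitutions: averaging a supersolution with a constant, and inverting the map $t\mapsto t+cf(t)$. It treats both classes of nonlinearities at once and does not need their log convexity hypothesis. We also give a short proof of their uniqueness theorem for small $\lambda$ on star-shaped domains.
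\end{abstract}

\section{Introduction}

The subject of this note is the problem
\[
(P)_\lambda\qquad\qquad
\left\{\begin{array}{rcll}
\HA u&=&\lambda g(x)f(u)&\quad\text{in }\Omega,\\
u&=&0&\quad\text{on }\partial\Omega.
\end{array}\right.
\]
Here $\Omega\subset\R^N$, $N\ge2$, is a smooth bounded domain, $\HA$ is the spectral square root of the Dirichlet Laplacian, $\lambda>0$, and $g\in C^1(\overline\Omega)$ is positive in $\Omega$. The function $f$ is smooth, strictly increasing and convex, with $f(0)=1$, and belongs to one of two classes:

\medskip
(R)\quad $f$ is defined on $\R$ and $f(t)/t\to\infty$ as $t\to\infty$;

(S)\quad $f$ is defined on $[0,1)$ and $f(t)\to\infty$ as $t\nearrow1$.
\medskip

The main theorem of Cowan and Fazly \cite{CF} assumes that $f$ is log convex in case (R) and strictly convex in case (S). It states that $(P)_\lambda$ has no weak solution above the extremal parameter $\lambda^*$, and that the extremal solution is the only weak solution at $\lambda^*$. Their second theorem gives uniqueness for small $\lambda$ on star-shaped domains. We reprove both, as Theorems \ref{extremal} and \ref{small}, from standard facts about the linear problem.

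\medskip
\textbf{Notation.} Put $a=\infty$ in case (R) and $a=1$ in case (S), with the convention $f(a)=\infty$, and let $F(t)=\int_0^tf$. Integrals with no domain indicated are over $\Omega$. Inequalities between functions hold almost everywhere.

\subsection{The local problem}

For $-\Delta u=\lambda f(u)$, weak solutions above $\lambda^*$ were excluded by Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. They compose a weak solution with a concave function, obtained from an ordinary differential equation, and repeat this finitely many times if necessary. Martel \cite{M} proved uniqueness at $\lambda^*$ by combining such a truncation with the midpoint of two solutions and a Hopf type comparison. Related problems with a boundary reaction are treated in \cite{DDM,Tak}. For $(P)_\lambda$, the proof in \cite{CF} keeps the midpoint and the comparison. It replaces the truncation by methods from fourth order problems, and this is where log convexity enters.

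We borrow the midpoint from \cite{M} and the idea of repeated concave truncation from \cite{BCMR}. The simplification comes from the following changes.
\begin{itemize}
\item The Hopf type comparison is replaced by a convex combination with a constant, which turns a strict supersolution into one with positive boundary values.
\item Such a supersolution can be truncated by the inverse of $t+cf(t)$, with no loss in $\lambda$. The verification is the tangent line inequality for $f$, and is the same for (R) and (S).
\item The integrability of $gf(u^*)$, which \cite{CF} derives from semi-stability, follows from the monotone iteration and the trapezoid rule.
\end{itemize}

Uniqueness for small $\lambda$ in the local problem is studied in \cite{McG,Sch,EG,DS}. The usual method, followed in \cite{CF}, applies a Pohozaev identity to the difference between a solution and the minimal solution. In Section \ref{section3} we subtract the Pohozaev expressions of the two solutions instead, and conclude with an $L^1$ estimate.

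\subsection{The nonlocal problem}

Let $p_t(x,\xi)$ be the Dirichlet heat kernel of $\Omega$. It is symmetric, continuous and positive, vanishes on $\partial\Omega$, increases with the domain, and lies below the Gaussian kernel \cite{Dav}. The inverse $G$ of $\HA$ is the integral operator with kernel
\begin{equation}\label{kernel}
K(x,\xi)=\frac1{\sqrt\pi}\int_0^\infty p_t(x,\xi)\,\frac{dt}{\sqrt t},
\qquad 0<K(x,\xi)\le C|x-\xi|^{1-N}.
\end{equation}
Let $\CC=\Omega\times(0,\infty)$, and let $H^1_{0,L}(\CC)$ be the completion of $C_c^\infty(\Omega\times[0,\infty))$ in the norm $\|\nabla\zeta\|_{L^2(\CC)}$. We write $u_e$ for the harmonic extension of $u$ to $\CC$ that vanishes on the lateral boundary. The following facts are standard.
\begin{enumerate}
\item[(G1)] $G$ is symmetric and order preserving. It maps $L^p$ to $L^q$ if $0\le\frac1p-\frac1q<\frac1N$, by Young's inequality.
\item[(G2)] If $0\le k\in L^1$ and $k\not\equiv0$, then $Gk$ is positive and lower semicontinuous, by Fatou's lemma. Hence it has a positive lower bound on each compact subset of $\Omega$.
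\item[(G3)] $Gg$ is bounded and tends to $0$ at $\partial\Omega$. Indeed, $K(x,\xi)\to0$ as $x\to\partial\Omega$, and the functions $K(x,\cdot)$ are uniformly integrable.
\item[(G4)] $G$ is bounded from $L^2$ to $H^1_0(\Omega)$. If $h$ is bounded and $u=Gh$, then $u_e$ is the unique element of $H^1_{0,L}(\CC)$ with
\[
\int_\CC\nabla u_e\cdot\nabla\zeta=\int h\,\zeta(\cdot,0)\qquad\text{for all }\zeta\in H^1_{0,L}(\CC).
\]
If also $h\ge0$, then $0\le u_e\le\|u\|_\infty$. See \cite{CT} and \cite[Section 2]{CDDS}.
\end{enumerate}
We abbreviate $Tu:=G(gf(u))$.

\begin{dfn}
Let $u:\Omega\to[0,a)$ be measurable, with $gf(u)\in L^1$. It is a weak solution of $(P)_\lambda$ if $u=\lambda Tu$, and a supersolution if $u\ge\lambda Tu$. It is a supersolution with margin $\E>0$ if
\[
u\ge\E+\lambda Tu.
\]
A solution or supersolution is regular if $f(u)$ is bounded.
\end{dfn}

By the symmetry of $G$, the equation $u=\lambda Tu$ is equivalent to the weak formulation in \cite{CF}, namely $\int u\psi=\lambda\int gf(u)G\psi$ for all $\psi\in C_c^\infty(\Omega)$. By (G4), regular solutions are the regular energy solutions of that paper. The condition $u\ge0$ is automatic when $f$ is positive on its whole domain, so it is no restriction in case (S) or for log convex $f$.

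Let $\lambda^*$ be the supremum of the $\lambda$ for which $(P)_\lambda$ has a regular solution. The next lemma is known \cite{CDDS,CF}. We prove it because Theorem \ref{extremal} includes the assertion that $u^*$ is a weak solution.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(1)] If $(P)_\lambda$ has a regular supersolution, then it has a regular solution $u_\lambda$ that lies below every supersolution.
\item[(2)] We have $0<\lambda^*<\infty$. The solutions $u_\lambda$ exist for $\lambda<\lambda^*$, and as $\lambda\nearrow\lambda^*$ they increase to a weak solution $u^*$ of $(P)_{\lambda^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $u_0=0$, $u_{n+1}=\lambda Tu_n$ increases and stays below every supersolution. Its limit $u_\lambda$ is a regular solution by monotone convergence.

(2) The constant $\frac12$ is a regular supersolution for small $\lambda$, so $\lambda^*>0$. A solution for one parameter is a supersolution for all smaller ones. Hence $u_\lambda$ exists for $\lambda<\lambda^*$ and increases with $\lambda$.

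We first recover the familiar fact that $u_\lambda$ has nonpositive energy. Write $u_n=Gh_n$, with $h_0=0$ and $h_{n+1}=\lambda gf(u_n)\ge h_n$. Since $G$ is symmetric and $f$ is increasing,
\[
\int h_{n+1}u_{n+1}-\int h_nu_n=\int(h_{n+1}+h_n)(u_{n+1}-u_n)\le2\lambda\int g\,\big(F(u_{n+1})-F(u_n)\big).
\]
Summing over $n$ gives $\int g\,\big(u_\lambda f(u_\lambda)-2F(u_\lambda)\big)\le0$. For $t\ge\frac12$, the trapezoid rule on $[0,\frac12]$ and $[\frac12,t]$ overestimates $F(t)$, which yields
\[
tf(t)-2F(t)\ge\tfrac12f(t)-tf(\tfrac12)-\tfrac12 .
\]
Since $f(t)/t\to\infty$ as $t\to a$, we have $tf(t)-2F(t)\ge\frac14f(t)-C$ on $[0,a)$. Thus $\int gf(u_\lambda)\le4C\int g$ for all $\lambda<\lambda^*$.

By monotone convergence, $u^*=\lim_{\lambda\nearrow\lambda^*}u_\lambda$ satisfies $gf(u^*)\in L^1$, and in particular $u^*<a$. As $u_\lambda\ge\lambda Gg>0$, this forces $\lambda^*<\infty$. Passing to the limit in the equation gives $u^*=\lambda^*Tu^*$.
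\end{proof}

\section{Uniqueness at the extremal parameter}\label{section2}

\begin{thm}\label{extremal}
Let $f$ satisfy (R) or (S).
\begin{enumerate}
\item[(1)] If $\lambda>\lambda^*$, then $(P)_\lambda$ has no weak solution.
\item[(2)] If $f$ is strictly convex, then $u^*$ is the only weak solution of $(P)_{\lambda^*}$.
\end{enumerate}
\end{thm}

A log convex $f$ in class (R) satisfies $f''\ge (f')^2/f>0$, so this contains \cite[Theorem 1]{CF}.

We need Kato's inequality in integrated form. Versions of it appear in \cite[Lemma 29]{AD} and \cite[Section 2]{GV}, and the proof is brief.

\begin{prop}\label{kato}
Let $0\le h\in L^1$, and let $\Phi\in C^2([0,\infty))$ be increasing and concave. Then
\[
\Phi(Gh)\ge\Phi(0)+G\big(\Phi'(Gh)\,h\big).
\]
\end{prop}

\begin{proof}
We may assume $\Phi(0)=0$. Suppose first that $h$ is bounded. Let $u=Gh$, take $0\le\psi\in C_c^\infty(\Omega)$, and let $\zeta=(G\psi)_e$. Both $u_e$ and $\zeta$ are bounded and nonnegative, so $\Phi(u_e)$ and $\Phi'(u_e)\zeta$ belong to $H^1_{0,L}(\CC)$. Using (G4) twice, and $\Phi''\le0$,
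\[
\int\psi\,\Phi(u)=\int_\CC\nabla\zeta\cdot\nabla\Phi(u_e)
\ge\int_\CC\nabla u_e\cdot\nabla\big(\Phi'(u_e)\zeta\big)
=\int h\,\Phi'(u)\,G\psi .
\]
The symmetry of $G$ gives the result. For general $h$, put $h_n=\min(h,n)$. Since $\Phi$ increases and $\Phi'$ does not, $\Phi(Gh)\ge\Phi(Gh_n)\ge G(\Phi'(Gh)h_n)$. Now let $n\to\infty$.
\end{proof}

The theorem reduces to the following lemma, whose proof comes right after the reduction.

\begin{lemma}\label{margin}
If $(P)_\lambda$ has a supersolution with a positive margin, then $\lambda<\lambda^*$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{extremal}]
If either assertion fails, there is $z:\Omega\to[0,a)$ with $gf(z)\in L^1$ and
\begin{equation}\label{strict}
z=\lambda^*Tz+Gk,\qquad 0\le k\in L^1,\quad k\not\equiv0.
\end{equation}
For (1), let $z$ be a weak solution with parameter $\lambda>\lambda^*$, and take $k=(\lambda-\lambda^*)gf(z)$. For (2), let $v\ne u^*$ be a weak solution of $(P)_{\lambda^*}$, and take
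\[
z=\frac{u^*+v}2,\qquad k=\lambda^*g\left(\frac{f(u^*)+f(v)}2-f(z)\right).
\]

For $0<\theta<1$ set $w=(1-\theta)z+\frac\theta2$. Convexity gives $f(w)\le(1-\theta)f(z)+\theta f(\frac12)$. Hence $gf(w)\in L^1$ and
\begin{equation}\label{average}
w-\lambda^*Tw\ge(1-\theta)Gk+\theta b,\qquad\text{where } b:=\tfrac12-\lambda^*f(\tfrac12)\,Gg.
\end{equation}
By (G3), $b$ is bounded, and $b\ge\frac14$ outside some compact subset of $\Omega$. On that subset $Gk$ has a positive lower bound, by (G2). So for small $\theta$ the right side of \eqref{average} is at least $\frac\theta4$ throughout $\Omega$. Lemma \ref{margin} now gives $\lambda^*<\lambda^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{margin}]
Let $w$ be a supersolution with margin $\E$, and put $\tau=\E+\lambda Tw\le w$. Choose $c>0$ with $\frac\E2+cf(\frac\E2)=\E$. The map $t\mapsto t+cf(t)$ is an increasing convex bijection from $[\frac\E2,a)$ onto $[\E,\infty)$. Its inverse $\Phi$ is smooth, increasing and concave. Define $v=\Phi(\tau)$, so that
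\begin{equation}\label{euler}
v+cf(v)=\tau .
\end{equation}
The tangent line inequality for $f$ at $v$ gives
\[
f(w)\ge f(\tau)\ge f(v)\big(1+cf'(v)\big)=\frac{f(v)}{\Phi'(\tau)} .
\]
Proposition \ref{kato}, applied to $\Phi(\E+\cdot)$ and $h=\lambda gf(w)$, therefore yields
\[
v\ge\frac\E2+\lambda G\big(g\,\Phi'(\tau)f(w)\big)\ge\frac\E2+\lambda Tv .
\]
Thus $v\le w$ is a supersolution with margin $\frac\E2$.

It is also more integrable than $w$, because \eqref{euler} implies $cf(v)\le\E+\lambda G(gf(w))$. By (G1), if $gf(w)\in L^p$ with $p\le N+1$, then $f(v)\in L^q$ with $\frac1q=\frac1p-\frac1{N+1}$. Starting from $p=1$ and performing this step $N+1$ times, we reach a regular supersolution $\bar w$ with a positive margin. Since $T\bar w$ is bounded, $\bar w\ge(\lambda+\eta)T\bar w$ for some $\eta>0$. By Lemma \ref{basic}(1), $\lambda+\eta\le\lambda^*$.
\end{proof}

\begin{rem}
After reaching \eqref{strict}, the proof in \cite{CF} uses a comparison $Gk\ge\E\,Gg$. Such a comparison does not hold for every $k$ as in \eqref{strict}. Let $\delta$ denote the distance to $\partial\Omega$. For $g\equiv1$, the function $Gg$ behaves like $\delta|\log\delta|$ near the boundary \cite[Theorem 1.3]{CS}, whereas $Gk\le C\delta$ for $k\in C_c^\infty(\Omega)$. Inequality \eqref{average} avoids this difficulty, since it involves no boundary rates.
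\end{rem}

\section{Uniqueness for small $\lambda$}\label{section3}

In this section $\Omega$ is star-shaped with respect to the origin, that is, $r\Omega\subset\Omega$ for $0<r<1$. By (G4),
\[
B(h,k):=-\int\big(h\,x\cdot\nabla Gk+k\,x\cdot\nabla Gh\big)-(N-1)\int h\,Gk
\]
is a bounded symmetric bilinear form on $L^2$. The inequality $B(h,h)\ge0$ is the Pohozaev inequality for $\HA$; see \cite{Tan} and the recent papers \cite{BBGT,Res}. We need it for pairs of nonnegative functions. We derive it by differentiating a scaling inequality, a device used for other nonlocal operators in \cite{RS}.

\begin{prop}\label{poh}
If $h,k\in L^2$ are nonnegative, then $B(h,k)\ge0$.
\end{prop}

\begin{proof}
By density we may assume $h,k\in C_c^\infty(\Omega)$. For $0<r\le1$, the heat kernel of $r\Omega$ lies below that of $\Omega$, and rescaling \eqref{kernel} gives $K(rx,r\xi)\ge r^{1-N}K(x,\xi)$. With $h_r(x)=r^{-N}h(x/r)$, and likewise for $k_r$, it follows that
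\[
I(r):=\int h_r\,Gk_r=\iint K(rx,r\xi)h(x)k(\xi)\,dx\,d\xi\ge r^{1-N}I(1).
\]
Equality holds at $r=1$, so $I'(1)+(N-1)I(1)\le0$. At $r=1$ we have $\partial_rh_r=-\operatorname{div}(xh)$, and likewise for $k$. An integration by parts then shows that $I'(1)+(N-1)I(1)=-B(h,k)$.
\end{proof}

\begin{thm}\label{small}
Let $\Omega$ be star-shaped with respect to the origin, and let $\gamma:=\sup_\Omega\frac{x\cdot\nabla g}{g}<\infty$. Assume either that $f$ satisfies (S), or that $f$ satisfies (R) and
\begin{equation}\label{super}
\limsup_{t\to\infty}\frac{F(t)}{tf(t)}<\frac{N-1}{2(N+\gamma)} .
\end{equation}
Then, for all small $\lambda>0$, the only regular solution of $(P)_\lambda$ is $u_\lambda$. In case (R) there is no other bounded solution, even if negative values are allowed.
\end{thm}

This is \cite[Theorem 2]{CF}, without the assumption $g=0$ on $\partial\Omega$. The finiteness of $\gamma$ is not listed as a hypothesis there, but the proof uses it, and we read the statement accordingly.

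\begin{proof}
Let $M=\|Gg\|_\infty$, and let $u$ be a solution as in the statement. In case (R), convexity gives $f(u)\ge-f'(0)u^-$, so $\|u^-\|_\infty\le\lambda f'(0)M\|u^-\|_\infty$. Hence $u\ge0$ for small $\lambda$. Also, $\frac12$ is a supersolution for small $\lambda$. By Lemma \ref{basic} we then have $u_\lambda\le u$ and $u_\lambda\le\frac12$.

Put $h=\lambda gf(u)$ and $k=\lambda gf(u_\lambda)$. Since $F(u)\in H_0^1(\Omega)$, integration by parts gives
\[
B(h,h)=\lambda\int\Big(2(Ng+x\cdot\nabla g)F(u)-(N-1)g\,uf(u)\Big),
\]
and the same formula holds for $k$ and $u_\lambda$. Proposition \ref{poh} gives $B(h,h)-B(k,k)=B(h-k,h+k)\ge0$. Because $F(u)\ge F(u_\lambda)$ and $x\cdot\nabla g\le\gamma g$, we obtain
\begin{equation}\label{Q}
\int g\,\big(Q(u)-Q(u_\lambda)\big)\le0,\qquad\text{where } Q(t):=(N-1)tf(t)-2(N+\gamma)F(t).
\end{equation}

The function $R:=Q-\frac12f$ tends to $+\infty$ as $t\to a$. In case (R) this follows from \eqref{super}. In case (S), the bound $F(t)\le F(s)+(1-s)f(t)$ for $s<t<1$ shows that $F/f\to0$, so $Q/f\to N-1\ge1$. Choose $t_0\in(\frac12,a)$ with $R\ge\max_{[0,1/2]}R$ on $[t_0,a)$, and let $L$ be a Lipschitz constant for $R$ on $[0,t_0]$. Then
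\[
R(t)-R(s)\ge-L(t-s)\qquad\text{for }0\le s\le\tfrac12,\quad s\le t<a .
\]
Set $D=\int g\,(f(u)-f(u_\lambda))\ge0$. The last inequality, \eqref{Q} and the symmetry of $G$ give
\[
\tfrac12D\le L\int g\,(u-u_\lambda)=\lambda L\int(Gg)\,g\,\big(f(u)-f(u_\lambda)\big)\le\lambda LMD .
\]
If $2\lambda LM<1$, then $D=0$, and hence $u=u_\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} N. Abatangelo and L. Dupaigne, \emph{Nonhomogeneous boundary conditions for the spectral fractional Laplacian}, arXiv:1509.06275.

\bibitem{BBGT} I. Barrios-Cubas, M. Bonforte, M. d. M. Gonz\'alez and C. Torres-Latorre, \emph{The Pohozaev identity for the spectral fractional Laplacian}, arXiv:2601.16185.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations 1 (1996), 73--90.

\bibitem{CT} X. Cabr\'e and J. Tan, \emph{Positive solutions of nonlinear problems involving the square root of the Laplacian}, Adv. Math. 224 (2010), 2052--2093.

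\bibitem{CS} L. A. Caffarelli and P. R. Stinga, \emph{Fractional elliptic equations, Caccioppoli estimates and regularity}, arXiv:1409.7721.

\bibitem{CDDS} A. Capella, J. D\'avila, L. Dupaigne and Y. Sire, \emph{Regularity of radial extremal solutions for some non local semilinear equations}, arXiv:1004.1906.

\bibitem{CF} C. Cowan and M. Fazly, \emph{Uniqueness of solutions for a nonlocal elliptic eigenvalue problem}, arXiv:1109.5146.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DDM} J. D\'avila, L. Dupaigne and M. Montenegro, \emph{The extremal solution of a boundary reaction problem}, Commun. Pure Appl. Anal. 7 (2008), 795--817.

\bibitem{DS} J. Dolbeault and R. Sta\'nczy, \emph{Non-existence and uniqueness results for supercritical semilinear elliptic equations}, arXiv:0901.0224.

\bibitem{EG} P. Esposito and N. Ghoussoub, \emph{Uniqueness of solutions for an elliptic equation modeling MEMS}, arXiv:0810.1257.

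\bibitem{GV} A. Grigor'yan and I. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, arXiv:1707.09596.

\bibitem{M} Y. Martel, \emph{Uniqueness of weak extremal solutions of nonlinear elliptic problems}, Houston J. Math. 23 (1997), 161--168.

\bibitem{McG} J. McGough, \emph{On solution continua of supercritical quasilinear elliptic problems}, Differential Integral Equations 7 (1994), 1453--1471.

\bibitem{Res} \emph{A resolvent based Pohozaev identity for the spectral fractional Laplacian}, preprint, arXiv:2612.11658.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{Nonexistence results for nonlocal equations with critical and supercritical nonlinearities}, arXiv:1309.5407.

\bibitem{Sch} R. Schaaf, \emph{Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry}, Adv. Differential Equations 5 (2000), 1201--1220.

\bibitem{Tak} F. Takahashi, \emph{Extremal solutions to Liouville--Gelfand type elliptic problems with nonlinear Neumann boundary conditions}, Commun. Contemp. Math. 17 (2015), 1450016.

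\bibitem{Tan} J. Tan, \emph{The Brezis--Nirenberg type problem involving the square root of the Laplacian}, Calc. Var. Partial Differential Equations 42 (2011), 21--41.

\end{thebibliography}
\end{document}
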